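\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb} 
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Equations with measurable diffusion matrices]
{Global regularity and bounds for solutions of
Fokker--Planck--Kolmogorov equations with measurable diffusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
We study probability solutions $\mu=\varrho\,dx\,dt$ of the equation
$$
\partial_t\varrho=\partial_i\partial_j(a^{ij}\varrho)-\partial_i(b^i\varrho)
$$
on $(0,1)\times\R^d$. The initial distribution is arbitrary, and the matrix
$A=(a^{ij})$ is only measurable, with $A\ge I$ and $\tr A\le N$.
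We prove that $\varrho=uW$, where $W$ is a Muckenhoupt weight solving the
equation without drift and $u$ is regular. If $|b|\in L^2(\mu)$, then the
logarithmic gradient of $u$ belongs to $L^2(\mu)$ away from $t=0$.
If $|b|\in L^\beta(\mu)$ with $\beta>N+2$, then $u$ is H\"older continuous and
obeys a Gaussian-type bound; for $d\ge2$ the threshold $N+2$ is sharp.
The factor $W$ inherits the smoothness of~$A$: one has
$\|\nabla\ln W\|_p\le C\|\nabla A\|_p$ for all $p\in(1,\infty)$, and likewise
for fractional derivatives, with no continuity or smallness assumption.
}

\section{Introduction and notation}

This paper deals with the Fokker--Planck--Kolmogorov equation
\begin{equation}\label{e1.1}
L^*\mu=0,\qquad
L\varphi=\partial_t\varphi+a^{ij}\partial_i\partial_j\varphi+b^i\partial_i\varphi,
\end{equation}
when the diffusion matrix $A=(a^{ij}(t,x))$ has no continuity at all.
A measure $\mu=\mu_t(dx)\,dt$ on $(0,1)\times\R^d$ is a \emph{probability
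solution} if the $\mu_t$ are probability measures, $|b|\in L^1_{loc}(\mu)$, and
$\int L\varphi\,d\mu=0$ for all $\varphi\in C_0^\infty((0,1)\times\R^d)$.
Our only standing hypothesis is that $A$ is a symmetric Borel matrix with
\begin{equation}\label{e1.2}
A(t,x)\ge I,\qquad \tr A(t,x)\le N.
\end{equation}
A dilation of $x$ brings any bounded uniformly elliptic matrix to this form.
We put $A=I$ for $t\notin(0,1)$. By \cite{BKR}, $\mu$ has a density $\varrho$,
and (\ref{e1.1}) reads
\begin{equation}\label{e1.3}
\D\varrho=-\dv(b\varrho),\qquad
\D f:=\partial_tf-\partial_i\partial_j(a^{ij}f).
\end{equation}
If $|b|\in L^1(\mu)$, we take the version of $\mu_t$ that is weakly continuous
on $[0,1)$. No condition is imposed on the initial distribution~$\mu_0$.

Bogachev, R\"ockner and Shaposhnikov \cite{BRS} found that integrability of the
drift with respect to the solution itself gives global regularity. For $A$
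Lipschitzian in $x$, and under some further conditions, in particular
on~$\mu_0$, they proved that $|b|\in L^2(\mu)$ implies
$|\nabla\varrho|^2/\varrho\in L^1$, and that $|b|\in L^\beta(\mu)$ with
$\beta>d+2$ implies the boundedness of~$\varrho$. The later work known to us
keeps some form of continuity of $A$. The matrix is Sobolev with a large
exponent in \cite{BKRS}, \cite{Sh}, satisfies a Dini condition in \cite{BS},
\cite{DEK}, \cite{GK}, or has vanishing mean oscillation in \cite{BS},
\cite{E94}. Some such hypothesis is necessary. For discontinuous $A$ both
conclusions of \cite{BRS} can fail (Example~\ref{ex}), individual measures
$\mu_t$ can be singular \cite{FK}, and the diffusion need not be unique in
law~\cite{Nad}.

Our main result says that all the irregularity caused by $A$ sits in one factor
of the density, and that both theorems of \cite{BRS} hold for the other factor.
Every probability solution with $|b|\in L^1(\mu)$ has the form
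$$
\varrho=uW,\qquad \D W=0,\qquad W|_{t<0}=1,
$$
where $W$ is a Muckenhoupt weight whose constants depend only on $d$ and $N$,
and the following is true.

1) If $|b|\in L^2(\mu)$, then $u$ is approximately differentiable in $x$ and
$$
\int_\tau^1\!\!\int_{\R^d}\Bigl|\frac{\nabla u}{u}\Bigr|^2d\mu
\le C\Bigl(\ln\frac2\tau+\|b\|^2_{L^2(\mu)}\Bigr),\qquad 0<\tau<1
$$
(Theorem~\ref{t3.1}).

2) If $|b|\in L^\beta(\mu)$ with $\beta>N+2$, then $u$ is H\"older continuous
for $t>0$, and $t^{d/2}u$ is bounded by a Gaussian average of $\mu_0$ and
$|b|^\beta\mu$ (Theorem~\ref{t4.1}). Thus $N$ takes the place of the dimension.
The threshold $N+2$ cannot be lowered for any $N\ge d\ge2$.

3) For $1<p<\infty$ one has $\|\nabla\ln W\|_p\le C\|\nabla A\|_p$, and the same
holds for fractional Sobolev seminorms. For a locally bounded drift,
$\ln\varrho$ itself has the local Sobolev regularity of $A$
(Theorem~\ref{t2.1}). For small $p$ these classes contain matrices whose mean
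oscillation is not small, and $\varrho$ can be unbounded.

Dividing by a solution of the equation without drift is an idea of Bauman
\cite{Ba} and of Fabes and Stroock \cite{FS}. Escauriaza \cite{E} developed it
for parabolic equations. His Gaussian bounds and Harnack inequality, which are
the case $b=0$ of assertion 2) for smooth $A$ with uniform constants, are our
main tools. Assertion 3) is related to his theorem \cite{E94} on logarithms of
adjoint solutions for coefficients of vanishing mean oscillation. Its proof is a
Campanato iteration as in \cite{DEK}, with a stopping argument in place of the
smallness of the oscillation. The proofs of 1) and 2) use no Sobolev or
Poincar\'e inequality for the measure $W\,dx\,dt$. The weight $W$ may depend
on~$\mu$, and we make no claim about the endpoints $p=1$ and $\beta=N+2$.

Gradients are taken in $x$, and repeated indices are summed. For $z=(t,x)$ the
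cylinder $Q_r(z)=(t-r^2,t+r^2)\times B_r(x)$ is a ball of the parabolic metric,
and $KQ_r(z):=Q_{Kr}(z)$. We write $f(Q)$ for the integral and $f_Q$ for the
mean of $f$ over $Q$, and set $\|f\|_{q,Q}=((|f|^q)_Q)^{1/q}$. Let
$[f]_{1,p}=\|\nabla f\|_{L^p(\R^{d+1})}$ and
$$
[f]_{s,p}^p=\iiint\frac{|f(t,x+h)-f(t,x)|^p}{|h|^{d+sp}}\,dh\,dx\,dt,
\qquad 0<s<1.
$$
A function $f>0$ satisfies the Muckenhoupt condition on $Q$, with constants
$q_0\in(1,2]$, $\delta>0$ and $K_0$, if
\begin{equation}\label{M}
(f^{q_0})_Q\le K_0f_Q^{q_0},\qquad (f^{-\delta})_Q\le K_0f_Q^{-\delta}.
\end{equation}
Then $f(E)\ge c(|E|/|Q|)^{1+1/\delta}f(Q)$ for $E\subset Q$, which gives
doubling. A \emph{weight} is a function $W$ on $\R^{d+1}$ such that $\D W=0$,
$W=1$ for $t<0$, and (\ref{M}) holds on all cylinders with common constants.
Unless stated otherwise, $C$ and $c$ depend only on $d$, $N$, the exponents
involved and the constants in~(\ref{M}).

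We now state the results of \cite{E} that we use; see also
\cite[Section~5]{DEK}. Let $A\in C_b^\infty(\R^{d+1})$ satisfy (\ref{e1.2}) and
equal $I$ for $t\le0$. Let $\Gamma(s,x;t,y)$ be the transition density for
$b=0$. Set $W(t,y)=\int\Gamma(0,x;t,y)\,dx$ for $t>0$ and $W=1$ for $t\le0$. For
$z=(t,y)$ put
$$
V(z,r)=r^{-2}W(Q_r(z)),\qquad \phi^z(s,x)=\Gamma(s,x;t,y)/W(t,y).
$$
The following holds with constants depending only on $d$ and $N$.

(E1) $W$ is a weight with $q_0=1+1/d$, and $\int_{B_r(y)}W(s,x)\,dx$ is
comparable to $V(z,r)$ for $|s-t|\le r^2$. (The second inequality in (\ref{M})
follows from the first one and doubling; see \cite[Chapter~V]{St}.)

(E2) With $r^2=t-s$ one has
$$
c\,e^{-C|x-y|^2/r^2}\le V(z,r)\,\phi^z(s,x)\le C\,e^{-c|x-y|^2/r^2}.
$$

(E3) If $h\ge0$ and $\D(hW)=0$ in $(t-4r^2,t]\times B_{2r}(y)$, then the
supremum of $h$ on $(t-3r^2,t-2r^2)\times B_r(y)$ is at most $C$ times its
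infimum on $(t-r^2,t]\times B_r(y)$. As usual, this implies an interior H\"older
estimate for~$h$.

The role of $N$ comes from the inequality
\begin{equation}\label{e1.5}
V(z,r)\ge c\,(r/R)^NV(z,R),\qquad r\le R.
\end{equation}
To prove it, let $\psi=\tau^{-N/2}e^{-|x-y|^2/(4\tau)}$, where $\tau=t-s+r^2$.
Then
\begin{equation}\label{e1.6}
\partial_s\psi+a^{ij}\partial_i\partial_j\psi=
\Bigl[\frac{N-\tr A}{2\tau}
+\frac{\langle(A-I)(x-y),x-y\rangle}{4\tau^2}\Bigr]\psi\ge0,
\end{equation}
so $\int\psi W\,dx$ increases in $s$. By (E1) and doubling, this integral is at
least $cR^{-N}V(z,R)$ for $\tau=R^2$ and at most $Cr^{-N}V(z,r)$ for
$\tau=r^2$. Note also that, by (E1) with $s=0$, $V(z,R)$ is comparable to $R^d$
when $R\ge\sqrt t$.

\section{Regularity of logarithms of densities}

Let $\varrho$ satisfy (\ref{e1.3}) in a cylinder $Q$ of radius $r$ with
$|b|\le b_0$, and let (\ref{M}) hold for $\varrho$ on all cylinders contained
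in~$Q$. Fix $1<q_1<q<q_0$ and a bounded matrix $\Xi$ with
$\partial_j\Xi^{ij}=b^i$. Let $\bar A(t)$ be the mean of $A(t,\cdot)$ over the
base of $Q$. Set
\begin{align*}
\omega(Q)&=\|\varrho/\varrho_Q-1\|_{q,Q},&
\omega^*(Q)&=\inf_\ell\|\varrho/\varrho_Q-\ell\|_{q_1,Q},\\
\alpha(Q)&=\|A-\bar A\|_{q,Q},&
\alpha^*(Q)&=\inf_\Lambda\|A-\Xi-\Lambda\|_{q_1,Q}.
\end{align*}
Here $\ell=\ell(x)$ is affine, and the matrix $\Lambda(t,x)$ is affine in $x$
and measurable in~$t$. By (\ref{M}), $\omega^*\le\omega\le C$. With
$f=\varrho/\varrho_Q$ we also have
\begin{equation}\label{e2.1}
\|\ln f-(f-1)\|_{1,Q}\le C\omega(Q)^{q_1}.
\end{equation}
Indeed, $|\ln f-f+1|\le C|f-1|^{q_1}$ where $f\ge1/2$. The set $\{f<1/2\}$ has
relative measure at most $C\omega^q$, and there we apply H\"older's inequality,
since (\ref{M}) bounds all moments of $\ln f$.

\begin{lemma}\label{lem2.1}
Let $0<s<1$. For every sufficiently small $\theta>0$ there is $C_\theta$ such
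that
\begin{gather}
\omega(\theta Q)\le\theta^s\omega+C_\theta\min(1,\alpha+rb_0),\label{e2.2}\\
\omega^*(\theta Q)\le\theta^{3/2}\omega^*+C_\theta
\bigl[\alpha^*+\omega\,(\alpha^{q/q_1-1}+rb_0)+\omega^{q_1}\bigr],\label{e2.3}
\end{gather}
where the quantities on the right are evaluated at $Q$.
\end{lemma}
\begin{proof}
We may assume that $Q=Q_1(0)$ and $\varrho_Q=1$. Let $T=2\cdot10^{d+2}$ and
$K>T$. We first show that
\begin{equation}\label{e2.4}
\int_{Q_{1/2}\cap\{\varrho>K\}}\varrho^q\,dz\le CK^{q-q_0}\omega^q.
\end{equation}
For almost every $z$ in the domain of integration there is a largest
$\rho\le1/2$ such that the mean of $\varrho$ over $Q_\rho(z)$ equals $T$, and
this $\rho$ is less than $1/10$. By Vitali's lemma there are disjoint cylinders
$Q^j$ of this family such that the cylinders $5Q^j\subset Q$ cover almost all of
the domain. The mean of $\varrho$ over $5Q^j$ is at most $T$. So by (\ref{M})
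the left-hand side of (\ref{e2.4}) does not exceed $CK^{q-q_0}\sum|Q^j|$.
Finally, $|Q^j|\le\int_{Q^j}|\varrho-1|^q\,dz$, because $T\ge2$.

Let $L_0=\partial_t-\bar a^{ij}(t)\partial_i\partial_j$. We use two standard
consequences of the $L^m$-theory of this operator, $1<m<\infty$ (see \cite{Kr}).
If $L_0w=\partial_i\partial_jF^{ij}+\dv G$ in $Q_{1/2}$, then there is $h$ with
$L_0h=0$ and $\|w-h\|_m\le C(\|F\|_m+\|G\|_m)$, the norms being taken
over~$Q_{1/2}$. If $L_0h=0$ in $Q_{1/2}$, then $h$, $\nabla h$, $\nabla^2h$ and
$\partial_th$ are bounded on $Q_{1/4}$ by $C\|h\|_1$.

We have
$L_0\varrho=\partial_i\partial_j((a^{ij}-\bar a^{ij})\varrho)-\dv(b\varrho)$.
Splitting according to whether $\varrho\le K$ and using (\ref{e2.4}), we obtain
$h$ with $L_0h=0$ and
$$
\|\varrho-h\|_{q,Q_{1/2}}\le\varepsilon
:=C\bigl(K\alpha+K^{1-q_0/q}\omega+b_0\bigr).
$$
The interior estimate for $h-1$ shows that the Lipschitz constant of $h$ on
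$Q_{1/4}$ is at most $C(\omega+\varepsilon)$. Hence for $\theta<1/16$
\begin{equation}\label{e2.5}
\|\varrho-\varrho_{\theta Q}\|_{q,\theta Q}
\le C\theta\omega+C\theta^{-d-2}\varepsilon .
\end{equation}
We need a lower bound for $\varrho_{\theta Q}$ independent of $\theta$. Let
$\varepsilon\le1$. Since $h$ is uniformly Lipschitzian and
$\int h^-dz\le C\varepsilon$, the function $h+C\varepsilon^{1/(d+3)}$ is
nonnegative on~$Q_{1/4}$. Fix a cylinder in $Q_{1/8}$ lying strictly earlier
than $Q_{1/16}$. By (\ref{M}) the mean of $h$ over it is at least
$c-C\varepsilon$. Harnack's inequality for $L_0$ gives $h\ge c$ on $Q_{1/16}$ if
$\varepsilon$ is small. So there is $\varepsilon_\theta>0$ such that
$\varrho_{\theta Q}\ge c/2$ whenever $\varepsilon\le\varepsilon_\theta$, and then
(\ref{e2.5}) gives
$\omega(\theta Q)\le C\theta\omega+C\theta^{-d-2}\varepsilon$.

Take $\theta$ with $C\theta\le\theta^s/2$. Then take $K$ so large that the
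middle term of $\varepsilon$ is at most $\varepsilon_\theta/2$ and contributes
at most $\theta^s\omega/2$ to the last bound. Since $\omega(\theta Q)\le C$,
this proves (\ref{e2.2}) if $\varepsilon\le\varepsilon_\theta$. Otherwise
$\alpha+b_0\ge c_\theta$, and (\ref{e2.2}) is trivial.

For (\ref{e2.3}) we write
$$
L_0(\varrho-\ell)=\partial_i\partial_j
\bigl[(a^{ij}-\bar a^{ij})(\varrho-1)+a^{ij}-\Xi^{ij}-\Lambda^{ij}\bigr]
-\dv(b(\varrho-1)).
$$
As $A$ is bounded and $q<2q_1$, H\"older's inequality gives
$\|(A-\bar A)(\varrho-1)\|_{q_1,Q}\le C\omega\alpha^{q/q_1-1}$. We approximate
$\varrho-\ell$ in $L^{q_1}$ by a solution $h$ of $L_0h=0$, and replace $h$ on
$\theta Q$ by $h(0)+\langle\nabla h(0),x\rangle$. This yields
$$
\varrho_{\theta Q}\,\omega^*(\theta Q)\le C\theta^2\omega^*+C\theta^{-d-2}
\bigl[\alpha^*+\omega(\alpha^{q/q_1-1}+b_0)\bigr].
$$
If $\varrho_{\theta Q}\ge1/2$, we obtain (\ref{e2.3}) for small $\theta$.
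Otherwise $\omega\ge\theta^{d+2}/2$, and (\ref{e2.3}) holds because of its last
term.
\end{proof}

\begin{lemma}\label{lem2.2}
Let $\varrho$ be the density of a probability solution with locally bounded~$b$.
Then every point of $(0,1)\times\R^d$ has a neighborhood in which $\varrho$
satisfies {\rm(\ref{M})} on all cylinders with common constants.
\end{lemma}
\begin{proof}
We remove the drift by adding a variable $y\in\R$. On a box where $|b|\le b_0$,
the function $\widetilde\varrho=e^{y+\kappa t}\varrho$ with $\kappa=1+b_0^2$
solves the equation without drift whose matrix is
$$
\widetilde A=\begin{pmatrix}A&-b/2\\-b^{T}/2&\kappa\end{pmatrix}\ge\frac12I .
$$
Let $\eta_\varepsilon$ be a standard mollifier. On a slightly smaller box
$f_\varepsilon=\widetilde\varrho*\eta_\varepsilon+\varepsilon$ solves the
equation without drift with the smooth matrix
$((\widetilde A\widetilde\varrho)*\eta_\varepsilon+\varepsilon I)/f_\varepsilon$.
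Join this matrix to $I$ by a cut-off function, and let $W_\varepsilon$ be the
corresponding weight from (E1).

Given a compact box $S$, choose compact boxes $S^-$ and $S^+$ lying strictly
before and strictly after $S$, with $\widetilde\varrho(S^-)>0$. This is possible
since the $\mu_t$ are probability measures, and we take the initial box large
enough to contain all three. By (E3), on $S$ we have
$$
c\,\frac{f_\varepsilon(S^-)}{W_\varepsilon(S^-)}
\le\frac{f_\varepsilon}{W_\varepsilon}
\le C\,\frac{f_\varepsilon(S^+)}{W_\varepsilon(S^+)},
$$
where $c$ and $C$ depend on the boxes and $b_0$, but not on $\varepsilon$. By
doubling, the two bounds remain comparable as $\varepsilon\to0$. Hence
$f_\varepsilon$ inherits (\ref{M}) in $S$ from $W_\varepsilon$. By Fatou's lemma
the same is true of $\widetilde\varrho$, and therefore of~$\varrho$.
\end{proof}

\begin{theorem}\label{t2.1}
Let $1<p<\infty$ and $0<s\le1$.

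{\rm(i)} Every weight $W$ satisfies $[\ln W]_{s,p}\le C[A]_{s,p}$.

{\rm(ii)} Let $\varrho$ be a weight or the density of a probability solution
with locally bounded drift, and let $U\subset(0,1)\times\R^d$ be open. If
$[\zeta A]_{s,p}<\infty$ for all $\zeta\in C_0^\infty(U)$, then
$[\zeta\ln\varrho]_{s,p}<\infty$ for all such~$\zeta$.
\end{theorem}
\begin{proof}
(i) Let $\varrho=W$, $b=0$, $\Xi=0$ and $v=\ln\varrho$. Fix
$1<q_1<q<\min(p,q_0)$. We apply Lemma~\ref{lem2.1} with an exponent $s'<1$
chosen below. For $k\in\mathbb{Z}$ put $r_k=\theta^k$ and
$\omega_k(z)=\omega(Q_{r_k}(z))$, and define $\omega^*_k$, $\alpha_k$,
$\alpha_k^*$ similarly. Since $\omega\le C$, iteration of (\ref{e2.2}) gives
\begin{equation}\label{e2.6}
\omega_k\le C\sum_{j<k}\theta^{s'(k-j)}\alpha_j .
\end{equation}

Let $s<1$ and $s'\in(s,1)$. By (\ref{e2.1}) the mean oscillation of $v$ on
$Q_{r_k}(z)$ is at most $C\omega_k(z)$. Telescoping the means at Lebesgue
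points, we find that
$\|v(\cdot,\cdot+h)-v\|_p\le C\sum_{j\ge k-1}\|\omega_j\|_p$ for $|h|\le r_k$.
Young's inequality for sequences and (\ref{e2.6}) give
$$
[v]_{s,p}^p\le C\sum_kr_k^{-sp}\|\omega_k\|_p^p
\le C\sum_kr_k^{-sp}\|\alpha_k\|_p^p\le C[A]_{s,p}^p .
$$
The last step holds because
$\|\alpha_k\|_p^p\le Cr_k^{-d}\int_{|h|<2r_k}\|A(\cdot,\cdot+h)-A\|_p^p\,dh$.

Let $s=1$. Choose $s'<1$ such that
$\min(s'q_1,\,s'+q/q_1-1)=1+\varepsilon>1$. Let $G=(M|\nabla A|^q)^{1/q}$, where
$M$ is the maximal operator over cylinders. Then $\|G\|_p\le C\|\nabla A\|_p$,
and $\alpha_k\le C\min(1,r_kG)$ by Poincar\'e's inequality. From (\ref{e2.6}) we
get $\omega_k\le C\min(1,r_kG)^{s'}$. So the nonlinear terms in (\ref{e2.1}) and
(\ref{e2.3}) are at most $C\min(1,r_kG)^{1+\varepsilon}$, and
$$
\sum_kr_k^{-2}\min(1,r_kG)^{2+2\varepsilon}\le CG^2 .
$$
Put $\lambda_k(z)=\inf_\ell\|v-\ell\|_{1,Q_{r_k}(z)}$. By (\ref{e2.1}),
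$\lambda_k\le\omega_k^*+C\omega_k^{q_1}$. Iterating (\ref{e2.3}), we obtain the
pointwise bound
\begin{equation}\label{e2.7}
\sum_k(\lambda_k/r_k)^2\le C\sum_k(\alpha_k^*/r_k)^2+CG^2 .
\end{equation}

For a function $f$ on $\R^d$, let $\Omega f(x,r)$ be its distance from the
affine functions in the normalized $L^{q_1}$-norm on $B_r(x)$. Dorronsoro's
theorem \cite{Do} states that the $L^p$-norm of
$(\sum_k(\Omega f(\cdot,r_k)/r_k)^2)^{1/2}$ is at most $C\|\nabla f\|_p$. Now
$\alpha_k^*(t,x)^{q_1}$ is the mean of $(\Omega A(t',\cdot)(x,r_k))^{q_1}$ over
$|t'-t|<r_k^2$, and $q_1<\min(p,2)$. So the Fefferman--Stein maximal inequality
\cite[Chapter~II]{St} in the variable $t$ and (\ref{e2.7}) yield
\begin{equation}\label{e2.8}
\Bigl\|\Bigl(\sum_k(\lambda_k/r_k)^2\Bigr)^{1/2}\Bigr\|_p\le C\|\nabla A\|_p .
\end{equation}

It remains to recover $\nabla v$. Fix $\eta\in C_0^\infty(Q_{1/2}(0))$ with
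integral~$1$, and let $S_k$ be the convolution with its parabolic dilation to
the scale $r_k$. For $P_k=3S_k^2-2S_k^3$ we have $P_{k+1}-P_k=D_kT_k$, where
$$
D_k=S_{k+1}-S_k,\qquad T_k=3(S_k+S_{k+1})-2(S_k^2+S_kS_{k+1}+S_{k+1}^2).
$$
Both $D_k$ and $T_k$ annihilate constants. Hence $\partial_iT_k$ annihilates
affine functions, and $|\partial_iT_kv|\le C\lambda_k/r_k$. Let
$\varphi\in C_0^\infty$. The parabolic Littlewood--Paley inequality gives
$\|(\sum|D_k^*\varphi|^2)^{1/2}\|_{p'}\le C\|\varphi\|_{p'}$. Together with
(\ref{e2.8}) it shows that
$$
\Bigl|\int\varphi\,\partial_i(P_m-P_k)v\,dz\Bigr|
\le C\|\nabla A\|_p\|\varphi\|_{p'},\qquad k<m .
$$
We have $P_mv\to v$ in $L^1_{loc}$ as $m\to\infty$, and
$|\partial_iP_kv|\le C\omega_{k-1}/r_k\to0$ as $k\to-\infty$. This proves~(i).

(ii) Fix $z_0\in U$. Multiply $A-I$ and $b$ by a cut-off function equal to $1$
near $z_0$, and dilate. By Lemma~\ref{lem2.2} we may then assume that
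$[A]_{s,p}<\infty$, that $b$ is bounded with compact support, and that
(\ref{e1.3}) and (\ref{M}) hold in $Q_4(z_0)$. Take
$\Xi^{ij}=\partial_j\Delta^{-1}b^i$, so that $\nabla\Xi\in L^p$. We repeat the
argument for $k\ge0$ and $z\in Q_2(z_0)$.

The drift and the initial scale add $C\theta^{s'k}$ to (\ref{e2.6}), which is
harmless for $s<1$. For $s=1$ we replace $G$ by $G+b_0+1$. Then (\ref{e2.7})
remains true, and Dorronsoro's theorem is applied to $A-\Xi$. In the last step
we take $\varphi\in C_0^\infty(Q_1(z_0))$ and $k=1$, and use the boundedness of
$\partial_iP_1v$. Since $v\in L^p_{loc}$ by (\ref{M}), the assertion follows.
\end{proof}

\begin{remark}
{\rm
No smoothness can be gained in this theorem. For $d=1$ and $A=a(x)$, the
function $\varrho=ce^{-x^2/2}/a(x)$ is a solution with $b=-xa(x)$.
}\end{remark}

\section{Bounds on logarithmic gradients}

Since uniqueness is not available, we mollify the solution and let the
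coefficients follow, as in \cite{Fi}. The weight is obtained from these
coefficients. Let $\eta_\varepsilon$ be a standard mollifier in $(t,x)$.

\begin{lemma}\label{lem3.1}
Let $\mu$ be a probability solution with $|b|\in L^1(\mu)$. There are numbers
$\varepsilon_n\to0$, matrices $A_n\in C_b^\infty(\R^{d+1})$ satisfying
{\rm(\ref{e1.2})} and equal to $I$ for $t\notin(0,1)$, and solutions
$\varrho_n>0$ of {\rm(\ref{e1.3})} on
$[2\varepsilon_n,1-2\varepsilon_n]\times\R^d$ with coefficients $A_n$ and
$b_n\in C_b^\infty$, such that

{\rm(a)} $\int\varrho_n\,dx\le3$, all derivatives of $\ln\varrho_n$ are bounded,
and $\varrho_n(t,x)\le C_n(1+|x-y|)^{d+1}\varrho_n(s,y)$ for all $s,t,x,y$;

{\rm(b)} $|b_n|^\beta\varrho_n\le(|b|^\beta\varrho)*\eta_{\varepsilon_n}$ for
every $\beta\ge1$;

{\rm(c)} $\varrho_n\to\varrho$ almost everywhere, and
$\varrho_n(t,x)\,dx\to\mu_t$ weakly for $0<t<1$;

{\rm(d)} the weights $W_n$ given by {\rm(E1)} for $A_n$ converge in $L^1_{loc}$
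and almost everywhere to a weight $W$ for $A$, whose constants depend only on
$d$ and~$N$.
\end{lemma}
\begin{proof}
We first show that (d) holds along a subsequence for any such matrices $A_n$
converging to $A$ in $L^1_{loc}$. By (E1) the $W_n$ are bounded in
$L^{q_0}_{loc}$, and their means over a fixed cylinder are bounded away from
zero. Let $\omega_k^n$ and $\alpha_k^n$ be the quantities of Section~2 for $W_n$
and~$A_n$. We have $\alpha_k^n\to\alpha_k$ as $n\to\infty$, and $\alpha_k\to0$
at Lebesgue points of $A$. By (\ref{e2.6}),
$\limsup_n\omega_k^n\to0$ almost everywhere and boundedly as $k\to\infty$.

Let $M_k$ denote averaging over cylinders of radius $r_k$. For a compact set $S$
and a bounded neighborhood $S'$ of it, Fubini's theorem gives for large $k$
$$
\int_S|W_n-M_k^2W_n|\,dz\le\int_{S'}\omega_k^n\,M_kW_n\,dz
\le C(S')\|\omega_k^n\|_{L^{q_0'}(S')} .
$$
For fixed $k$ the functions $M_k^2W_n$ are locally equicontinuous. Hence
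$\{W_n\}$ is precompact in $L^1_{loc}$. Every limit solves $\D W=0$ and, by
Fatou's lemma, satisfies~(\ref{M}).

Take one such sequence of matrices. By (E2), for $0<t<1$ the kernels
$\Gamma_n(-1,0;t,y)$ lie between $ce^{-C|y|^2}W_n$ and $CW_n$. A weak limit point
$\nu$ of them is positive almost everywhere, solves $\D\nu=0$, and has
$\int\nu\,dy\le1$.

Let $\bar\mu$ be the projection of the measure $((1+|b|)\varrho+\nu)\,dz$
to~$\R^d$. Let $\gamma$ be the probability solution of the heat equation whose
initial density is proportional to $\bar\mu*(1+|x|^2)^{-(d+1)/2}$. For
$0\le t\le1$ the function $\gamma$ is comparable to this initial density, and
each derivative of $\gamma$ is bounded by a multiple of $\gamma$. For
$t\in[\varepsilon,1-\varepsilon]$ define $\varrho_n$, $A_n$ and $b_n$ anew by
\begin{gather*}
\varrho_n=(\varrho+\nu/n)*\eta_\varepsilon+\varepsilon\gamma,\qquad
b_n\varrho_n=(b\varrho)*\eta_\varepsilon,\\
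A_n\varrho_n=(A(\varrho+\nu/n))*\eta_\varepsilon+\varepsilon\gamma I .
\end{gather*}
Equation (\ref{e1.3}) holds by linearity, (\ref{e1.2}) by convexity, and (b) by
H\"older's inequality. Each derivative of the mollified terms is bounded by a
multiple of $\bar\mu(B_1(x))$, hence of $\gamma$. This gives (a) and
$A_n,b_n\in C_b^\infty$. Join $A_n$ to $I$ by a cut-off function of $t$ outside
$[2\varepsilon,1-2\varepsilon]$. Since $\nu>0$, for fixed $n$ we have $A_n\to A$
almost everywhere as $\varepsilon\to0$. It remains to let
$\varepsilon=\varepsilon_n\to0$ fast enough and to pass to a subsequence.
\end{proof}

From now on $W$ is the weight given by this lemma and $u=\varrho/W$. For smooth
data a direct computation gives
\begin{equation}\label{e3.1}
\D(\Phi(f)W)=\Phi'(f)\,\D(fW)-\Phi''(f)\langle A\nabla f,\nabla f\rangle W .
\end{equation}

\begin{theorem}\label{t3.1}
Let $\mu$ be a probability solution with $|b|\in L^2(\mu)$. There are a number
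$K=K(d,N)$ and a Borel measure $\sigma$ on $(0,1)\times\R^d$ such that
\begin{equation}\label{e3.2}
\sigma((\tau,1)\times\R^d)\le C\Bigl(\ln\frac2\tau+\|b\|_{L^2(\mu)}^2\Bigr),
\qquad0<\tau<1,
\end{equation}
and, for every cylinder $Q$ of radius $r$ with $KQ\subset(0,1)\times\R^d$,
\begin{equation}\label{e3.3}
\inf_{m\in\R}\frac1{W(Q)}\int_Q|\sqrt u-m|\,W\,dz
\le Cr\Bigl(\frac{\sigma(KQ)}{W(Q)}\Bigr)^{1/2}.
\end{equation}
The function $u$ is approximately differentiable in $x$ almost everywhere, and
its approximate gradient satisfies
\begin{equation}\label{e3.4}
\int_\tau^1\!\!\int_{\R^d}\Bigl|\frac{\nabla u}u\Bigr|^2d\mu
\le C\Bigl(\ln\frac2\tau+\|b\|_{L^2(\mu)}^2\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
We first prove (\ref{e3.2}) and (\ref{e3.3}) for the smooth solutions of
Lemma~\ref{lem3.1} on their time interval, for $\tau\ge4\varepsilon_n$ and
$$
\sigma=(|\nabla\ln u|^2+|b|^2)\varrho\,dz .
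$$
The index $n$ is omitted.

Let $s=\tau/2$, $\tau\le t\le2\tau$, and
$$
h(x)=\tau^{-d/2}\int\exp\bigl(-\sqrt{1+|x-y|^2/\tau}\,\bigr)\varrho(s,y)\,dy,
\qquad H(t)=\int\varrho\ln\frac uh\,dx .
$$
Then $|\nabla\ln h|^2+|\nabla^2\ln h|\le C/\tau$. For smooth $A$ the function
$\ln W$ and its derivatives are bounded for $t\le1$. So by (a) the same is true
of $\ln(u/h)$, which justifies the integrations below.

By (E1), $\int hW(t,x)\,dx\le C$. Hence $H(t)\ge\int(\varrho-hW)\,dx\ge-C$.
Let $\varrho^0(t,y)=\int\Gamma(s,x;t,y)\varrho(s,x)\,dx$. By (E2),
$\varrho^0\le ChW$, and Girsanov's theorem gives
$$
H(t)\le C+\int\varrho\ln\frac{\varrho}{\varrho^0}\,dx
\le C+\frac14\int_s^t\!\!\int|b|^2\varrho\,dz .
$$
By (\ref{e3.1}) with $\Phi(u)=u\ln u$ we have
\begin{multline*}
\D\Bigl(\varrho\ln\frac uh\Bigr)=-\varrho\langle A\nabla\ln u,\nabla\ln u\rangle
-\Bigl(1+\ln\frac uh\Bigr)\dv(b\varrho)\\
-\varrho\,a^{ij}\partial_i\partial_j\ln h+2\dv(\varrho A\nabla\ln h).
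\end{multline*}
Integration in $x$ yields
$$
H'(t)\le-\frac12\int|\nabla\ln u|^2\varrho\,dx+\int|b|^2\varrho\,dx+\frac C\tau .
$$
Therefore $\sigma([\tau,2\tau]\times\R^d)\le
C+C\int_{\tau/2}^{2\tau}\int|b|^2\varrho\,dz$. Summing over dyadic intervals and
using (b), we obtain~(\ref{e3.2}).

For (\ref{e3.3}) we translate, dilate, and multiply $\varrho$ and $W$ by one
constant, so that $Q=Q_1(0)$ and $W(Q)=1$. For $y\in B_1$ let
$\phi^y=\phi^{(2,y)}$. By (E2) and (\ref{e1.5}) there are $c_0>0$ and $K\ge4$
such that
$$
\phi^y\ge2c_0\ \text{ on }Q,\qquad
\phi^y(s,x)<c_0\ \text{ if }|x|\ge K-2,\ -1\le s<2 .
$$
Fix $\kappa>\sigma(Q_K)^{1/2}$ and put $Z=\Phi(u)=\sqrt{u+\kappa^2}$. By
(\ref{e3.1}), $\D(ZW)=fW-\dv(FW)$, where
$$
F=\Phi'(u)\,ub,\qquad
f=\Phi''(u)\bigl(u\langle b,\nabla u\rangle-\langle A\nabla u,\nabla u\rangle\bigr).
$$
Since $\Phi'(u)^2\le1/u$ and $|\Phi''(u)|\le1/(\kappa u)$, we have
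$$
\int_{Q_K}\bigl(|F|^2+|\nabla Z|^2+\kappa|f|\bigr)W\,dz\le C\kappa^2 .
$$

We remove the divergence term. Take $\chi\in C_0^\infty(Q_K)$ with
$0\le\chi\le1$ and $\chi=1$ on $Q_{K-1}$. Let $w$ solve $\D(wW)=-\dv(\chi FW)$
in $Q_K$ with zero initial and lateral data. Integrating (\ref{e3.1}) for $w^2$,
we get
$$
\sup_t\int_{B_K}w^2W\,dx+\int_{Q_K}|\nabla w|^2W\,dz\le C\kappa^2 .
$$
The function $Y=Z-w$ satisfies $\D(YW)=fW$ in $Q_{K-1}$. For $m\in\R$ put
$Y_m=\sqrt{\kappa^2+(Y-m)^2}$. By (\ref{e3.1}), in $Q_{K-1}$ we have
$$
\D(Y_mW)\ge-EW,\qquad E=|f|+\frac N\kappa|\nabla Y|^2,\qquad
\int_{Q_{K-1}}EW\,dz\le C\kappa .
$$

Let $\Psi$ be a smooth convex function with $\Psi=0$ on $[0,c_0]$,
$\Psi\ge c_0/2$ on $[2c_0,\infty)$, and $\Psi(\phi)\le\phi$. Then
$\zeta=\Psi(\phi^y)$ vanishes for $|x|\ge K-2$, and
$\partial_s\zeta+a^{ij}\partial_i\partial_j\zeta\ge0$. Hence
$$
\frac d{ds}\int\zeta Y_mW\,dx\ge-\int\zeta EW\,dx,\qquad
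\limsup_{s\to2}\int\zeta Y_mW\,dx\le Y_m(2,y).
$$
Taking $m=Y(2,y)$, so that $Y_m(2,y)=\kappa$, we obtain
$$
c\int_Q|Y-m|\,W\,dz\le\kappa+\int_{-1}^2\int_{B_{K-2}}\phi^yEW\,dx\,ds .
$$
Now $\int\phi^y(s,x)W(2,y)\,dy=1$, while $\int_{B_1}W(2,y)\,dy\ge c$ by (E1). So
for some $y\in B_1$ the last integral is at most $C\kappa$. Since
$|\sqrt u-Y|\le\kappa+|w|$, inequality (\ref{e3.3}) follows.

We return to the given solution. Along a subsequence the measures $\sigma_n$
converge vaguely to a measure $\sigma$ satisfying (\ref{e3.2}). For a fixed
cylinder the minimizing numbers $m$ in (\ref{e3.3}) remain bounded, because the
integrals of $\sqrt{u_n}\,W_n=\sqrt{\varrho_nW_n}$ do. By (c), (d) and Fatou's
lemma, (\ref{e3.3}) holds in the limit with $K+1$ in place of $K$.

Finally, let $g_R(z)^2=\sup_{r\le R}\sigma(Q_r(z))/W(Q_r(z))$. The measure
$W\,dz$ is doubling. So (\ref{e3.3}) and the usual telescoping of means
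\cite{HK} give
$$
|\sqrt u(z)-\sqrt u(z')|\le C\rho\,(g_R(z)+g_R(z'))
$$
for Lebesgue points $z,z'$ at parabolic distance $\rho\le R/(2K)$ whose
$R$-cylinders lie in the strip. Thus $\sqrt u$ is locally Lipschitzian on
$\{g_R\le\lambda\}$ with constant $2C\lambda$. By Lipschitz extension and
Rademacher's theorem, $\sqrt u$ is approximately differentiable in $x$ almost
everywhere and $|\nabla\sqrt u|\le Cg_R$. As $R\to0$, $g_R^2$ converges almost
everywhere to the density of the absolutely continuous part of $\sigma$ with
respect to $W\,dz$. Hence $|\nabla\sqrt u|^2W\,dz\le C\sigma$, which
gives~(\ref{e3.4}).
\end{proof}

\begin{remark}
{\rm
(i) Estimate (\ref{e3.4}) is the form that the bound on $[\tau_1,\tau_2]$
proposed in \cite{BRS} takes for measurable $A$. The heat kernel shows that the
logarithm is needed.

(ii) Suppose that $W$ and $1/W$ are locally bounded, as they are for matrices of
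Dini mean oscillation in $x$ \cite{DEK}. Then (\ref{e3.3}) bounds the gradients
of the mollifications of $\sqrt u$ in $L^2_{loc}$, so $\nabla\sqrt u$ is a
Sobolev gradient.

(iii) If $\nabla A\in L^p_{loc}$ for some $p>1$ and $|b|\in L^2(\mu)$, then by
Theorems~\ref{t2.1} and~\ref{t3.1} the approximate logarithmic gradient of
$\varrho$ exists $\mu$-almost everywhere and belongs to
$L^p_{loc}(dx\,dt)+L^2_{loc}(\mu)$.
}\end{remark}

\section{Boundedness and continuity}

\begin{theorem}\label{t4.1}
Let $\mu$ be a probability solution with $|b|\in L^\beta(\mu)$, where
$\beta>N+2$. Then $u=\varrho/W$ has a version that is bounded and H\"older
continuous on $[\tau,1)\times\R^d$ for every $\tau>0$, and
\begin{multline}\label{e4.1}
u(t,y)\le Ct^{-d/2}\Bigl(\int_{\R^d}e^{-c|x-y|^2/t}\,\mu_0(dx)\\
+t^{\beta/2-1}\int_0^t\!\!\int_{\R^d}e^{-c|x-y|^2/t}|b(s,x)|^\beta\,\mu_s(dx)\,ds\Bigr),
\end{multline}
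where $C$ and $c$ depend only on $d$, $N$ and $\beta$.
\end{theorem}
\begin{proof}
Again we start with the smooth solutions of Lemma~\ref{lem3.1} and omit~$n$. Fix
$z=(t,y)$ and $t_0\le t/2$ in their time interval. Put $\phi=\phi^z$ and
$$
m(s)=\int\phi(s,x)\varrho(s,x)\,dx .
$$
Since $\partial_s\phi+a^{ij}\partial_i\partial_j\phi=0$, we have
$m'=\int\langle b,\nabla\phi\rangle\varrho\,dx$. Also $m(s)\to u(z)$ as
$s\to t$.

Let $\tau_k=4^{-k}(t-t_0)$, $t_k=t-\tau_k$ and
$\Pi_k=[t_k,t_{k+1}]\times\R^d$. By (E2) and (\ref{e1.5}),
$$
\phi\le S_kg^2\ \text{ on }\Pi_k,\qquad
S_k=C2^{kN}t^{-d/2},\quad g(x)=e^{-c|x-y|^2/t}.
$$
Let $m_k$ be the maximum of $m$ on $[t_0,t_{k+1}]$, with $m_{-1}=m(t_0)$. Put
$$
\kappa=\frac1\beta,\qquad J_k=\int_{\Pi_k}|b|^2\phi^{1-\kappa}\varrho\,dz,\qquad
\mathcal{B}=\int_{t_0}^t\!\int g|b|^\beta\varrho\,dz .
$$
Testing the equation with $(\phi+\varepsilon)^{1+\kappa}$, using Young's
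inequality in the drift term and letting $\varepsilon\to0$, we get
\begin{align*}
\int_{\Pi_k}\phi^{\kappa-1}|\nabla\phi|^2\varrho\,dz
&\le C\int(\phi^{1+\kappa}\varrho)(t_{k+1},x)\,dx
+C\int_{\Pi_k}|b|^2\phi^{1+\kappa}\varrho\,dz\\
&\le CS_k^\kappa m_k+CS_k^{2\kappa}J_k .
\end{align*}
By the Cauchy inequality,
$$
\int_{t_k}^{t_{k+1}}|m'|\,ds\le C(S_k^\kappa J_km_k)^{1/2}+CS_k^\kappa J_k .
$$
Writing $\phi^{1-\kappa}=\phi^{\kappa}\phi^{1-2\kappa}$ and applying H\"older's
inequality, we find
$$
J_k\le\Bigl(\int_{\Pi_k}|b|^\beta\phi^{1/2}\varrho\,dz\Bigr)^{2\kappa}
(\tau_km_k)^{1-2\kappa}
\le S_k^\kappa\mathcal{B}^{2\kappa}(\tau_km_k)^{1-2\kappa}.
$$
Therefore
\begin{equation}\label{e4.2}
m_k-m_{k-1}\le\int_{t_k}^{t_{k+1}}|m'|\,ds
\le C\bigl(\xi_km_k^{1-\kappa}+\xi_k^2m_k^{1-2\kappa}\bigr),
\end{equation}
where
$$
\xi_k^\beta=S_k\mathcal{B}\tau_k^{\beta/2-1}
\le C\,2^{-k(\beta-N-2)}\,t^{\beta/2-1-d/2}\mathcal{B}.
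$$
It follows that $m_k^\kappa-m_{k-1}^\kappa\le C\xi_k$. This is obvious if
$m_k^\kappa\le\xi_k$. Otherwise we use (\ref{e4.2}) and the inequality
$m_k^\kappa-m_{k-1}^\kappa\le(m_k-m_{k-1})m_k^{\kappa-1}$. Since $\beta>N+2$,
summation in $k$ gives
\begin{equation}\label{e4.3}
u(z)\le\sup_km_k\le Ct^{-d/2}
\Bigl(\int g\,\varrho(t_0,x)\,dx+t^{\beta/2-1}\mathcal{B}\Bigr).
\end{equation}

Now let $t\ge\tau$ and $t_0=t/2$, and allow the constants to depend on $\tau$
and $\|b\|_{L^\beta(\mu)}$. We write $m^z$ for $m$. By (\ref{e4.2}) and
(\ref{e4.3}),
$$
|u(z)-m^z(s)|\le C(t-s)^{(\beta-N-2)/(2\beta)},\qquad t/2\le s<t .
$$
For fixed $s$ the function $h(z)=m^z(s)$ solves $\D(hW)=0$ after time $s$ and is
bounded by $\sup u(s,\cdot)$. Let $z'$ be at a small parabolic distance $\rho$
from $z$, and take $s=t-\rho$. The H\"older estimate from (E3) on the scale
$\sqrt\rho$ bounds $|h(z)-h(z')|$ by a positive power of $\rho$. Thus the
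functions $u_n$ are H\"older continuous for $t\ge\tau$, uniformly in~$n$.

As $u_n\to u$ almost everywhere, the convergence is locally uniform for a
suitable version of $u$. We let $n\to\infty$ in (\ref{e4.3}), using (b) and (c),
and then let $t_0\to0$. This gives~(\ref{e4.1}).
\end{proof}

\begin{remark}
{\rm
Let $\Phi>0$ satisfy $\Phi(y)\le C_1e^{c|x-y|^2}\Phi(x)$, for example
$\Phi=(1+|x|)^k$ or $\Phi=e^{k|x|}$. If in addition $\Phi\in L^1(\mu_0)$ and
$\Phi|b|^\beta\in L^1(\mu)$, then (\ref{e4.1}) gives
$\varrho\le C_2t^{-d/2}W/\Phi$ almost everywhere. This extends the pointwise
bounds of \cite{BRS}, for such $\Phi$, to measurable matrices. The drift need
not be dissipative or locally bounded.
}\end{remark}

\begin{example}\label{ex}
{\rm
Let $d\ge2$, let $n>1$ be a real number, and set
$$
A(x)=P+\frac{n-1}{d-1}(I-P),\qquad P=\frac{x\otimes x}{|x|^2}.
$$
Then $\partial_j(a^{ij}|x|^{n-d})=0$ in the sense of distributions. Hence, for
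every positive Lipschitz function $\lambda$ on $[0,1]$,
$$
\varrho=c\,\lambda(t)^{-n/2}|x|^{n-d}e^{-|x|^2/(2\lambda(t))}
\quad\text{with}\quad b=\frac{\lambda'(t)-2}{2\lambda(t)}\,x
$$
is a probability solution for a suitable constant $c$.

(i) The factor $W$ cannot be omitted in Theorems~\ref{t3.1} and~\ref{t4.1}. Take
$d\ge3$, $n=2$ and $\lambda=1$, so that $b=-x$. The matrix $A$ is uniformly
elliptic, and $\nabla A\in L^p_{loc}$ for all $p<d$. In agreement with
Theorem~\ref{t2.1}, so is $\nabla\ln\varrho$. But $\varrho$ is unbounded, and
$|\nabla\varrho|^2/\varrho$ is not integrable near $x=0$.

(ii) The threshold $N+2$ cannot be lowered. Take $n=N\ge d$, so that
(\ref{e1.2}) holds with $\tr A=N$. Let $2\le\beta<N+2$ and
$\beta-2<\vartheta<N$. Let $\mu^k$ and $b_k$ correspond to
$\lambda_k(t)=|t-1/2|+r_k^2$, where $r_k=2^{-k}$, $k\ge2$. Define a probability
solution and its drift by
$$
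\mu=c\sum_kr_k^\vartheta\mu^k,\qquad b\mu=c\sum_kr_k^\vartheta b_k\mu^k .
$$
We have $\int|b_k|^\beta d\mu^k\le C\int_0^1\lambda_k^{-\beta/2}dt
\le Ckr_k^{2-\beta}$, so $|b|\in L^\beta(\mu)$ by Jensen's inequality. At the
point $z_0=(1/2,0)$ we have $\mu(Q_{r_k}(z_0))\ge cr_k^{\vartheta+2}$.

Now let $W$ be any weight for this matrix, and let $r\le1/4$. For $y=0$ and
$\tau=1/2+2r^2-s$ there is equality in (\ref{e1.6}). Since $W$ is doubling, it
has polynomial growth, and $\psi$ is an admissible test function. Hence
$\int\psi W\,dx=\int\psi(0,x)\,dx\le C$ for almost all $s\in(0,1/2+r^2)$, and so
$W(Q_r(z_0))\le Cr^{N+2}$. As $\vartheta<N$, the ratio $\varrho/W$ is unbounded
near $z_0$, whichever weight is chosen.
}\end{example}

\end{document}
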